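\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conj}{Conjecture}
\newcommand{\g}{\Gamma}
\newcommand{\eps}{\varepsilon}

\title{Finite geometries of type $C_3$ are buildings or flat\\ for almost all prime orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite thick geometry of Coxeter type $C_3$ is called anomalous if it is neither a building nor flat. Whether such geometries exist has been open since the 1980s. We prove that for almost all primes $x$ there is none with planes of order $x$. Nothing is assumed about the generalized quadrangles involved or about automorphisms. In rank at least four we obtain a power saving: for all but $O(X^{99/100})$ values $x\le X$, every finite thick geometry of type $C_n$ with planes of order $x$ is a polar space.

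{\bf Keywords}: Tits geometries, Buildings, Polar spaces, Ott--Liebler number

{\bf Mathematics Subject Classification}: 51E24, 05E30, 11N25
\end{abstract}

\section{Introduction}

Our subject is the finite geometries with Coxeter diagram $C_n$, $n\geq 3$. The standard examples are the polar spaces, that is, the buildings of type $C_n$. Tits \cite{T81} showed that the only obstruction to covering such a geometry by a building lies in its residues of type $C_3$. A geometry of type $C_3$ is {\em flat} if all its points are incident with all its planes. The only known finite thick example that is not a building is the $A_7$-geometry of Neumaier \cite{N84}, which is flat. A finite thick geometry of type $C_3$ is {\em anomalous} if it is neither a building nor flat.

A finite thick geometry of type $C_n$ has {\em orders} $(x,y)$: its projective planes have order $x$ and its generalized quadrangles have order $(x,y)$. Ott \cite{O85} and Liebler \cite{L86} studied these geometries with the Hecke algebra. By work of Ott and of Pasini \cite{P86}, no anomalous geometry has the orders of a known generalized quadrangle; see the survey \cite{LP}. Aschbacher \cite{A84} and Yoshiara \cite{Y96} settled the flag-transitive case. We make no assumption on $y$, on the residues or on the automorphism group, and prove the following.

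\begin{theorem}\label{thm:main1}
The number of primes $x\le X$ for which there is an anomalous geometry with planes of order $x$ is $o(X/\log X)$. Thus, for all $x$ in a set of relative density one in the prime powers, every finite thick geometry of type $C_3$ with planes of order $x$ is a building or flat.
\end{theorem}

The proof starts from two of the multiplicities of Ott and Liebler. The resulting divisibility conditions do have solutions, and the new point is that the solutions are rare. In higher rank a Gram matrix supplies a further inequality, which leads to a stronger conclusion.

\begin{theorem}\label{thm:main2}
For all but $O(X^{99/100})$ integers $x\le X$, every finite thick geometry of type $C_n$, $n\ge4$, with planes of order $x$ is a building.
\end{theorem}

Theorem \ref{thm:main1} proves the following long-standing conjecture (see \cite{LP}) for almost all prime power orders of the planes.

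\begin{conj}
There is no anomalous geometry.
\end{conj}

We do not prove the conjecture in full. As far as we know, however, it had not been established for infinitely many $x$ without a hypothesis on the quadrangles or on the group.

Section \ref{sec:pre} collects the algebraic and arithmetic tools. Section \ref{sec:anom} counts the possible orders of anomalous geometries and ends with the proof of Theorem \ref{thm:main1}. Section \ref{sec:four} treats rank at least four.

\section{Preliminaries}\label{sec:pre}

We follow \cite{T81} for geometries and chamber systems. Geometries are finite, thick and residually connected.

Let $\g$ be a geometry of type $C_n$, with types $0,1,\dots,n-1$. The elements of types $0$, $1$, $2$ and $n-1$ are called {\em points}, {\em lines}, {\em planes} and {\em generators}. An $i$-panel has $q_i+1$ chambers, where $q_i=x\geq2$ for $i\le n-2$ and $q_{n-1}=y\geq 2$. For distinct points $p,q$, let $N(p,q)$ be the number of lines incident with both, and put $N(p,p)=0$. We write
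\[
[i]=\frac{x^i-1}{x-1},\qquad \tau=x^2y+1,\qquad P_n=P_n(x,y)=\prod_{i=1}^n[i](x^{i-1}y+1).
\]

\begin{lemma}\label{lm:gq}{\em \cite[1.2.2 and 1.2.3]{PT}}
We have $y\le x^2$, and $x+y$ divides $x^2(x^2-1)$.
\end{lemma}

\begin{theorem}\label{thm:tits}{\em (Tits \cite{T74,T81}, Brouwer and Cohen \cite{BC})}
Let $\g$ be of type $C_n$, $n\ge3$.
\begin{enumerate}[i)]
\item The residue of a generator is a projective space. In particular, $x$ is a prime power if $n\ge4$.
\item If the chamber system of $\g$ is $2$-covered by a building, then $\g$ is a building. This is the case if all residues of type $C_3$ are buildings.
\item If $\g$ is a building, then $y\in\{x^{1/2},x,x^{3/2},x^2\}$.
\end{enumerate}
\end{theorem}

Let $W=\langle s_0,\dots,s_{n-1}\rangle$ be the Coxeter group of type $C_n$, and let $T_i$ be the matrix of $i$-adjacency of distinct chambers. These matrices satisfy the braid relations and $T_i^2=(q_i-1)T_i+q_iI$. Hence each $w\in W$ gives a matrix $T_w$, whose entries count the galleries of any fixed reduced type for $w$. For a set $K$ of types, put $S_K=\sum_{w\in W_K}T_w$.

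The matrix $S=\sum_{w\in W}T_w$ has row sums $P_n$ and satisfies $T_iS=ST_i=q_iS$. As the chamber system is connected, $S=aJ$ for a positive integer $a$, where $J$ is the all-ones matrix. We call $a$ the {\em index} of $\g$. Then $\g$ has $P_n/a$ chambers, and $\g$ is a building if and only if $a=1$. For $n=3$, the number $\alpha=a-1$ is the {\em Ott--Liebler number}. The index of the residue of a point $p$ is denoted by $a(p)$; it equals $1$ if $n=3$.

For $0\le j\le 2n-1$, let $w_j$ be the product of the first $j$ letters of $s_0s_1\cdots s_{n-1}\cdots s_1s_0$. Given a point $p$, let $\varphi_0$ be the characteristic row vector of the set of chambers on $p$, and put $\varphi_j=\varphi_0T_{w_j}$. The $w_j$ are the minimal representatives of the right cosets of $W_{\{1,\dots,n-1\}}$. Computing $\varphi_0S$ in two ways therefore gives
\begin{equation}\label{eq:phi}
\sum_{j=0}^{2n-1}\varphi_j(c)=\frac{a}{a(p)}\qquad\text{for every chamber } c.
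\end{equation}

Let $\lambda(w)$ be the number of letters $s_{n-1}$ in a reduced word for $w$. The fibres of $\lambda$ are the double cosets of $W_{\{0,\dots,n-2\}}$. Define
\[
E=\sum_{w\in W}(-1/y)^{\lambda(w)}T_w,\qquad \alpha_i(c)=\sum_{\lambda(w)=i}T_w(c,c).
\]

\begin{lemma}\label{lm:gram}
The matrix $E/P_n(x,1/y)$ is an orthogonal projection; in particular, $E$ is a Gram matrix. For every chamber $c$,
\[
E(c,c)=1+\sum_{i\ge3}(-1/y)^i\alpha_i(c)\qquad\text{and}\qquad\sum_{i\ge3}\alpha_i(c)=a-1.
\]
\end{lemma}
\begin{proof}
Pairing $w$ with $s_iw$ shows that $T_iE=xE$ for $i\le n-2$ and $T_{n-1}E=-E$. Hence $E^2=P_n(x,1/y)E$. Also $E$ is symmetric.

By Theorem \ref{thm:tits} i), $\alpha_0(c)=1$. If $\lambda(w)$ is $1$ or $2$, then $w$ has a reduced word $us_{n-1}v$ or $us_{n-1}s_{n-2}s_{n-1}v$, where $u$ and $v$ do not involve $s_{n-1}$. A gallery of such a type ends on a generator different from its first one; in the second case this is because a generalized quadrangle has no digons. So $\alpha_1(c)=\alpha_2(c)=0$. Finally $\sum_i\alpha_i(c)=S(c,c)=a$.
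\end{proof}

Below, $X$ is large and $\eps>0$ is arbitrary. Implied constants may depend on $\eps$ and on other fixed exponents.

\begin{lemma}\label{lm:div}{\em (cf.\ \cite[Lemma 3.5]{VW})}
Let $A$ and $M$ be non-zero integers of size $X^{O(1)}$. Then $M$ has $O(X^\eps)$ divisors, and $U^2-AV^2=M$ has $O(X^\eps)$ integer solutions of size $X^{O(1)}$.
\end{lemma}

\begin{theorem}\label{thm:ford}{\em (Ford \cite[Theorems 1 and 6]{F08})}
There are absolute constants $C,\delta>0$ with the following property. For fixed $0<\eta<1/4$ and large $X$, there are at most $C\eta^\delta X/\log X$ primes $p\le X$ such that $p-1$ has a divisor in $(X^{1/2-\eta},X^{1/2}]$.
\end{theorem}

\section{Orders of anomalous geometries}\label{sec:anom}

The conditions in our first lemma come from \cite{O85,L86,P86}. We include a short derivation.

\begin{lemma}\label{lm:cond}
Let $\g$ be of type $C_3$ with index $a=\alpha+1$, and let $b$ be the rational number $\tau/a$. Then the following hold:
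\begin{enumerate}[i)]
\item $[3]b$ and $(y+1)(xy+1)b$ are integers, and $b\ge1$, with equality if and only if $\g$ is flat.
\item $x(x+y)$ divides $(xy+1)[3](b-1)$. In particular, $x\mid\alpha$.
\item $\dfrac{(xy+1)\,b\,(y^3-\alpha)}{(x+y)(x^2+y)}$ is an integer.
\end{enumerate}
\end{lemma}
\begin{proof}
Counting chambers shows that $\g$ has $[3]b$ points and $(y+1)(xy+1)b$ planes. Each plane has $[3]$ points, so i) follows. By Lemma \ref{lm:gram}, the number in iii) is the trace of the projection $E/P_3(x,1/y)$.

For ii), let $B$ be the point-plane incidence matrix. Let $F(p,\pi)$ be the number of pairs $(\pi',l')$ such that $\pi'\ne\pi$ is a plane on $p$ and $l'$ is a common line of $\pi$ and $\pi'$ not on $p$. At a chamber on $\pi$ we have $\varphi_0+\varphi_1+\varphi_2=B(p,\pi)$ and $\varphi_3+\varphi_4+\varphi_5=F(p,\pi)$. So $B+F=aJ$ by (\ref{eq:phi}).

The entry $(NB)(p,\pi)$ counts the pairs $(l,q)$ with $q\neq p$ a point of $\pi$ and $l$ a line on $p$ and $q$. For $(x^2+x)B(p,\pi)$ of them, $l$ lies in $\pi$. For each of the others, the residue of $q$ contains a unique plane $\pi'$ on $l$ sharing a line $l'$ with $\pi$. Each pair counted by $F(p,\pi)$ arises in this way once for each of the $x+1$ points $q$ of $l'$. Thus
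\[
NB=(x^2+x)B+(x+1)F=(x^2-1)B+(x+1)aJ .
\]
Moreover $BB^T=(y+1)(N+(xy+1)I)$, and $N$ has row sums $x(x+1)(xy+1)$. So the eigenvalues of $N$ on vectors with sum zero lie in $\{x^2-1,-xy-1\}$. If $m_1$ is the multiplicity of $x^2-1$, then $\operatorname{tr}N=0$ gives
\[
m_1x(x+y)=(xy+1)[3](b-1).
\]
In particular $[3]b\equiv1\pmod x$, and $a\cdot[3]b=[3]\tau$ yields $a\equiv1\pmod x$.
\end{proof}

Now let $\g$ be anomalous, so that $a>1$ and $b>1$. Let $G$ be the denominator of $b$ in lowest terms; we call it the {\em denominator} of $\g$. By Lemma \ref{lm:cond} i),
\begin{equation}\label{eq:G}
G\mid a,\qquad G\mid x^2+x+1,\qquad G\mid (y+1)(xy+1).
\end{equation}
Since $a\cdot Gb=G\tau$ and $a\equiv 1\pmod x$, there are positive integers $\beta,\gamma$ with
\[
a=\beta x+1,\qquad Gb=\gamma x+G,\qquad\gcd(\gamma,G)=1 .
\]
Expanding $a\cdot Gb=G\tau$, we find a positive integer $m$ with
\begin{equation}\label{eq:m}
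G\beta+\gamma=mx,\qquad \beta\gamma+m=Gy .
\end{equation}
Substituting $y\equiv-x^2\pmod{x^2+y}$ in Lemma \ref{lm:cond} iii) gives
\begin{equation}\label{eq:second}
x^2+y\ \mid\ x(x^3-1)(\gamma x+G)(x^5+\beta).
\end{equation}

In the next three lemmas, $x$ ranges over the integers in $(X/2,X]$. All the integers that occur then have size $X^{O(1)}$, and we use Lemma \ref{lm:div} freely.

\begin{lemma}\label{lm:xy}
Only $O(X^{13/14+\eps})$ values of $x$ occur for anomalous geometries with $x\mid y$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:cond} ii), $x^2$ divides $[3](b-1)=([3]/G)\gamma x$. So $x\mid\gamma$, and by (\ref{eq:m}) also $x\mid\beta$ and $x\mid m$. Write $\beta=x\beta'$ and $\gamma=x\gamma'$. From (\ref{eq:m}) and $y\le x^2$ we get
\begin{equation}\label{eq:xy}
x\mid G\beta'+\gamma',\qquad \beta'\gamma'<G .
\end{equation}
By (\ref{eq:G}), $0\equiv xa=\beta'x^3+x\equiv\beta'+x\pmod G$. Hence $\beta'+x=kG$ for a positive integer $k$, and $G$ divides $\beta'^2-\beta'+1$.

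Suppose that $\beta'\le X^{6/7}$. Given $\beta'$, there are $O(X^\eps)$ choices for $G$. If $G>\sqrt{X\beta'}$, then $x\equiv-\beta'\pmod G$ leaves $O(\sqrt{X/\beta'})$ values of $x$. Otherwise (\ref{eq:xy}) leaves at most $\sqrt{X/\beta'}$ values of $\gamma'$, and $O(X^\eps)$ values of $x$ for each. Summing over $\beta'$ gives $O(X^{13/14+\eps})$.

Suppose that $\beta'>X^{6/7}$. Then
\[
\nu:=k\gamma'<kG/\beta'=1+x/\beta'\le2X^{1/7},
\]
so there are $O(X^{1/7+\eps})$ pairs $(k,\gamma')$. Put $G^*=[3]/G$. As $\beta'\equiv kG$ and $GG^*\equiv1$ modulo $x$, it follows from (\ref{eq:xy}) that $x$ divides both $kG+\gamma'G^*$ and $k+\gamma'G^{*2}$. By the latter, the range $G^*\le X^{5/7}$ contributes $O(X^{6/7+\eps})$ values of $x$.

In the remaining range $G=O(X^{9/7})$, and $G^*=O(X^{8/7})$ because $G>\beta'$. So $\kappa=(kG+\gamma'G^*)/x$ is an integer of size $O(X^{3/7})$. With $z=kG-\gamma'G^*$ and $\Delta=\kappa^2-4\nu$ we have $z^2=\Delta x^2-4\nu x-4\nu$. Therefore $\Delta>0$ and
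\[
(\Delta x-2\nu)^2-\Delta z^2=4\nu(\nu+\Delta)\ne0 .
\]
Each triple $(k,\gamma',\kappa)$ thus gives $O(X^\eps)$ values of $x$, and there are $O(X^{4/7+\eps})$ triples.
\end{proof}

If $\gcd(x,y)=1$, then $x+y$ divides $x^2-1$ by Lemma \ref{lm:gq}. We split this case according to the size of the denominator.

\begin{lemma}\label{lm:small}
Let $1\le Y\le X$. Only $O(Y^3X^{3/4+\eps})$ values of $x$ occur for anomalous geometries with $\gcd(x,y)=1$ and $G\le Y$.
\end{lemma}
\begin{proof}
Put $j=(x^2-1)/(x+y)$ and $t=\min\{G\beta,\gamma\}$, so that $\{G\beta,\gamma\}=\{t,mx-t\}$. By (\ref{eq:m}),
\begin{equation}\label{eq:y}
G^2y=t(mx-t)+Gm .
\end{equation}
Equivalently,
\begin{equation}\label{eq:sr}
G^2(x+y)=\sigma x-\rho,\qquad\text{where }\sigma=mt+G^2\text{ and }\rho=t^2-Gm .
\end{equation}
Since $mx-t\ge mx/2$ and $y<x^2/j$, equation (\ref{eq:y}) gives
\begin{equation}\label{eq:tm}
tm\le 2Y^2X/j .
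\end{equation}

{\em Case 1: $j>X^{1/4}$.} By (\ref{eq:tm}) there are $O(Y^3X^{3/4+\eps})$ triples $(G,t,m)$. It suffices to show that each gives $O(X^\eps)$ values of $x$.

As $x+y$ divides both $\sigma x-\rho$ and $x^2-1$, it divides $\sigma^2-\rho^2$. If $\rho\ne\pm\sigma$, this leaves $O(X^\eps)$ values of $x+y$, and each determines $x$ by (\ref{eq:sr}).

Assume that $\rho=-\sigma$. Since $\rho+\sigma=t^2+G^2+m(t-G)$, we have $t<G$. So $t=\gamma$, which is prime to $G$, and $G>1$. On the other hand $G^2(x+y)=\sigma(x+1)$, and $G$ is prime to $x+1$ by (\ref{eq:G}). So $G$ divides $\sigma$, hence $\rho$, hence $t^2$. This is a contradiction.

Assume that $\rho=\sigma$. Since $\rho-\sigma=(t+G)(t-G-m)$, we have $t=m+G$ and $\sigma=m^2+mG+G^2$. Moreover $G^2(x^2+y)=(x-1)(G^2x+\sigma)$. By (\ref{eq:second}), $G^2x+\sigma$ divides $R(x)$, where
\[
R(z)=Gz(z^3-1)\bigl(zR_1(z)+G\bigr)\bigl(Gz^5+R_2(z)\bigr),\qquad \{R_1,R_2\}=\{t,\ mz-t\}.
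\]
Both possible polynomials $R$ have integer coefficients and degree at most $11$. Hence $G^2x+\sigma$ divides the integer $G^{22}R(\xi)$, where $\xi=-\sigma/G^2<-1$. The factor $\xi R_1(\xi)+G$ is negative if $R_1=t$ and positive otherwise. The last factor is negative, because $R_2(\xi)\le t<\sigma/G<G|\xi|^5$. So $R(\xi)\ne0$, and again there are $O(X^\eps)$ values of $x$.

{\em Case 2: $j\le X^{1/4}$.} Fix one of the at most $YX^{1/4}$ pairs $(j,G)$. We show that it gives $O(YX^{1/2+\eps})$ values of $x$. By (\ref{eq:tm}), one of $t$ and $m$ is at most $2Y\sqrt X$.

First fix $t$. By (\ref{eq:y}), $tx+G$ divides
\[
j(G^2y+t^2)=G^2(x^2-jx-1)+jt^2 .
\]
Multiplying by $t^2$ and using $tx\equiv-G$, we see that it divides $G^4-G^2t^2+jt^4+jG^3t$, which is positive. This leaves $O(X^\eps)$ values of $x$.

Next fix $m$, and put $z=2t-mx$ and $\Delta=jm^2-4G^2$. The equation $G^2(x^2-1)=j(\sigma x-\rho)$ becomes
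\begin{equation}\label{eq:conic}
jz^2=\Delta x^2+4jG^2x+4G(jm+G).
\end{equation}
At most one $m$ has $\Delta=0$. For that $m$ we have $m\le 2G$, so (\ref{eq:conic}) shows that $z=O(Y\sqrt X)$, and $z$ determines $x$. If $\Delta\ne0$, then (\ref{eq:conic}) gives
\[
(\Delta x+2jG^2)^2-j\Delta z^2=-\frac{4G^4}{j}\,Q(jm/G),\qquad Q(u)=(u^2-4j)(u+1)-j^3 .
\]
The polynomial $Q$ is monic, so its rational roots are integers. We have $Q(u)<0$ for $0<u\le j$, $Q(j+1)=2-3j<0$, and $Q(u)>0$ for $u\ge j+2$. So the right-hand side is non-zero, and there are $O(X^\eps)$ values of $x$.
\end{proof}

If $\gcd(x,y)=1$, we can choose positive integers $e,f,g,h$ with
\begin{equation}\label{eq:efgh}
x+y=gh,\qquad x-1=ge,\qquad x+1=hf .
\end{equation}

\begin{lemma}\label{lm:large}
Fix $0<\eta<1/4$. Only $O(X^{1-\eta+\eps})$ values of $x$ occur for anomalous geometries with $\gcd(x,y)=1$ and $G>X^{2\eta}$ for which $uv\le 2X^{1-\eta}$ for some $u\in\{g,e\}$ and $v\in\{h,f\}$.
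\end{lemma}
\begin{proof}
By (\ref{eq:G}), one of $\gcd([3],y+1)$ and $\gcd([3],xy+1)$ exceeds $X^\eta$; call it $H$. Modulo $H$ we have $x+y\equiv x-1$ or $x+y\equiv 2x+1$, respectively. Also
\[
(x-1)^6\equiv(2x+1)^6\equiv-27,\qquad (x+1)^6\equiv1\pmod{[3]} .
\]
So $(gh)^6\equiv(ge)^6\equiv-27$ and $(hf)^6\equiv1$ modulo $H$. It follows that $H$ divides each of
\[
(gh)^6+27,\qquad g^6+27f^6,\qquad 27(h^6-e^6),\qquad 27((ef)^6-1).
\]
None of these is zero. Indeed, $h=e$ would give $y=-1$. If $e=f=1$, then $x+y=x^2-1\equiv -x-2\pmod H$, which forces $H\mid3$.

Thus each pair $(u,v)$ leaves $O(X^\eps)$ possibilities for $H$. For each $H$, the condition $H\mid x^2+x+1$ leaves $O(X^\eps)$ classes for $x$ modulo $H$. In addition $x\equiv1\pmod u$ and $x\equiv-1\pmod v$. The least common multiple of $u,v,H$ is at least $uvH/6$, since they divide $x-1$, $x+1$ and $x^2+x+1$. The number of values of $x$ is therefore
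\[
O\Bigl(X^\eps\sum_{uv\le2X^{1-\eta}}\Bigl(\frac{X^{1-\eta}}{uv}+1\Bigr)\Bigr)=O(X^{1-\eta+2\eps}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Fix $0<\eta<1/30$, and consider the primes $x\in(X/2,X]$ that occur for anomalous geometries. Lemma \ref{lm:xy} deals with $x\mid y$, so assume that $\gcd(x,y)=1$. By Lemma \ref{lm:small}, the case $G\le X^{2\eta}$ contributes $O(X^{3/4+6\eta+\eps})$ primes.

Let $G>X^{2\eta}$, and take $u=\min\{g,e\}\le\sqrt X$ and $v=\min\{h,f\}\le2\sqrt X$. If $u\le X^{1/2-\eta}$, then Lemma \ref{lm:large} applies. Otherwise $x-1$ has a divisor in $(X^{1/2-\eta},X^{1/2}]$, and Theorem \ref{thm:ford} applies.

Altogether there are at most $(C\eta^\delta+o(1))X/\log X$ such primes. As $\eta$ is arbitrary, their number is $o(X/\log X)$. Summing over dyadic intervals gives the first statement. The second follows because only $O(\sqrt X)$ prime powers up to $X$ are not prime.
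\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:four}

In the next two lemmas $\g$ has type $C_4$, and $\alpha(p)=a(p)-1$. The numbers $\alpha(p)$ are not assumed to be equal. There are $(y+1)(xy+1)\tau(x^3y+1)/a$ generators, of which $(y+1)(xy+1)\tau/a(p)$ lie on the point $p$. Hence
\begin{equation}\label{eq:a}
a\le a(p)(x^3y+1)\qquad\text{for every point }p .
\end{equation}

\begin{lemma}\label{lm:alpha}
The least value $\alpha$ of $\alpha(p)$ satisfies
\[
\alpha\le\frac{y(x^2-xy+y^2)}{x^2+x+1}<x^2y .
\]
In particular, a point residue attaining this value is not flat.
\end{lemma}
\begin{proof}
Let $d=s_3s_2s_1s_3s_2s_3$, the shortest element with $\lambda(d)=3$. For both $K=\{0,1,2\}$ and $K=\{1,2\}$ we have $W_K\cap dW_Kd^{-1}=W_{\{1,2\}}$, and hence
\[
S_KT_dS_K=[2][3]\sum_{w\in W_KdW_K}T_w .
\]
Let $c$ be a chamber with generator $U$. Taking $K=\{0,1,2\}$, we see that $[2][3]\alpha_3(c)$ is the number of galleries of type $d$ with both ends on $U$. Such a gallery stays in the residue of a point $p$ of $U$. Taking $K=\{1,2\}$ and applying Lemma \ref{lm:gram} to that residue, we see that it contains $[2][3]\alpha(p)$ of them. Thus $\alpha_3(c)=\sum_{p\in U}\alpha(p)\ge[4]\alpha$.

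Now $E(c,c)\ge0$ and $\alpha_4(c)=a-1-\alpha_3(c)$ by Lemma \ref{lm:gram}. Together with (\ref{eq:a}) this gives
\[
(y+1)[4]\alpha\le(y+1)\alpha_3(c)\le y^4+a-1\le y^4+x^3y+\alpha(x^3y+1).
\]
Since $(y+1)[4]-x^3y-1=[3](x+y)$, the first inequality follows. The second follows from $y\le x^2$. A flat residue has $\alpha(p)=x^2y$ by Lemma \ref{lm:cond} i).
\end{proof}

The following reduction is due to Pasini (see \cite{P87,LP}). We give a proof for completeness.

\begin{lemma}\label{lm:flat}
If no point residue of $\g$ is anomalous, then $\g$ is a building.
\end{lemma}
\begin{proof}
Every $a(p)$ is $1$ or $\tau$; call $p$ flat in the second case. By Theorem \ref{thm:tits} ii) it suffices to show that there is no flat point. Suppose that $q$ is flat, and form the vectors $\varphi_j$ with respect to $q$. Some point has $a(p)=1$ by Lemma \ref{lm:alpha}, so $A:=a/\tau<x$ by (\ref{eq:a}).

The value of $\varphi_1$ at a chamber depends only on its point and its line. Hence $\varphi_1S_{\{1,2,3\}}=P_2(\varphi_1+\dots+\varphi_6)$. At a chamber on a point $r$, the left-hand side equals $a(r)N(q,r)P_2$. So, by (\ref{eq:phi}), at such a chamber
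\begin{equation}\label{eq:seven}
\varphi_1+\dots+\varphi_6=a(r)N(q,r),\qquad \varphi_7=A-\varphi_0-a(r)N(q,r).
\end{equation}
As $\varphi_7\ge0$, every point $r\neq q$ collinear with $q$ has $a(r)=1$. It also has $N(q,r)=1$, because all lines on $q$ lie in a common generator. Consider a $0$-panel containing a chamber $c_0$ on $q$. At its other chambers $\varphi_1=1$, so $\varphi_6=0$ by (\ref{eq:seven}). Since $\varphi_7=\varphi_6T_0$, we get $\varphi_7(c_0)=0$, that is, $A=1$. In particular $\varphi_7\le1$.

We have also seen that no two flat points are collinear. So each generator has at most one flat point, and counting generators shows that there are at most $x^3y+1$ flat points. Each of them is on $P_3/\tau$ chambers, whereas the entries of $\varphi_7$ sum to $x^6yP_3/\tau$. By (\ref{eq:seven}), there is therefore a point $r$ with $a(r)=1$ such that $\varphi_7=1$ at all chambers on $r$.

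Map each chamber on $r$ to the unique chamber on $q$ joined to it by a gallery of type $w_7$. The matrix $T_{w_7}$ commutes with $T_1$, $T_2$ and $T_3$, so this map takes panels bijectively to panels. It thus takes each residue of rank two onto a residue of the same type, and bijectively, since the two have the same number of chambers. Hence the residue of $q$ is $2$-covered by the residue of $r$, which is a building. This contradicts Theorem \ref{thm:tits} ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By Theorem \ref{thm:tits} ii), a geometry of type $C_n$, $n\ge4$, that is not a building has a residue $\g$ of type $C_4$ that is not a building. By Theorem \ref{thm:tits} i), after discarding $O(\sqrt X)$ values we may assume that $x$ is prime. It suffices to count $x\in(X/2,X]$. By Lemma \ref{lm:flat}, some point residue of $\g$ is anomalous. So the case $x\mid y$ contributes $O(X^{13/14+\eps})$ values by Lemma \ref{lm:xy}.

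Let $\gcd(x,y)=1$. Then no point residue is a building, by Theorem \ref{thm:tits} iii). By Lemma \ref{lm:alpha}, a residue with the least Ott--Liebler number $\alpha=\beta x$ is anomalous. Let $G$ be its denominator, and put $\eta=1/80$.

Suppose that $y\ge X^{1+\eta}$. Then $ef=(x^2-1)/(x+y)\le X^{1-\eta}$ in (\ref{eq:efgh}). Lemma \ref{lm:large} and Lemma \ref{lm:small}, with $Y=X^{2\eta}$, leave $O(X^{1-\eta+\eps})$ values of $x$.

Suppose that $y<X^{1+\eta}$. Then $\beta=O(X^{3\eta})$ by Lemma \ref{lm:alpha}. By (\ref{eq:G}), $G$ divides $\beta x+1$ and $x^2+x+1$, so it divides $\beta^2-\beta+1$. Hence $G=O(X^{6\eta})$, and Lemma \ref{lm:small} leaves $O(X^{3/4+18\eta+\eps})$ values of $x$.

For small $\eps$, all these exponents are less than $99/100$.
\end{proof}

\begin{remark}
\begin{enumerate}[i)]
\item The conditions of Lemmas \ref{lm:gq} and \ref{lm:cond} cannot by themselves remove the exceptional primes in Theorem \ref{thm:main1}. For example, $(x,y,\alpha)=(11,19,22)$ satisfies all of them, with $b=100$.
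\item We do not classify the flat geometries of type $C_3$, and our estimates do not decide the conjecture for any particular value of $x$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{A84}
M.~Aschbacher.
\newblock Finite geometries of type $C_3$ with flag-transitive groups.
\newblock {\em Geom. Dedicata}, 16:195--200, 1984.

\bibitem{BC}
A.~Brouwer and A.~Cohen.
\newblock Some remarks on Tits geometries.
\newblock {\em Indag. Math.}, 45:393--402, 1983.

\bibitem{F08}
K.~Ford.
\newblock The distribution of integers with a divisor in a given interval.
\newblock {\em Ann. of Math.}, 168:367--433, 2008.

\bibitem{L86}
R.~Liebler.
\newblock A representation theoretic approach to finite geometries of spherical type.
\newblock Manuscript; see \cite{LP}.

\bibitem{LP}
G.~Lunardon and A.~Pasini.
\newblock Finite $C_n$ geometries: a survey.
\newblock {\em Note Mat.}, 10, 1990.

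\bibitem{N84}
A.~Neumaier.
\newblock Some sporadic geometries related to $PG(3,2)$.
\newblock {\em Arch. Math.}, 42:89--96, 1984.

\bibitem{O85}
U.~Ott.
\newblock On finite geometries of type $B_3$.
\newblock {\em J. Combin. Theory Ser. A}, 39:209--221, 1985.

\bibitem{P86}
A.~Pasini.
\newblock On finite geometries of type $C_3$ with thick lines.
\newblock {\em Note Mat.}, 6, 1986.

\bibitem{P87}
A.~Pasini.
\newblock On Tits geometries of type $C_n$.
\newblock {\em European J. Combin.}, 8, 1987.

\bibitem{PT}
S.~Payne and J.~Thas.
\newblock {\em Finite Generalized Quadrangles}.
\newblock Pitman, Boston, 1984.

\bibitem{T74}
J.~Tits.
\newblock {\em Buildings of Spherical Type and Finite BN-Pairs}.
\newblock Lecture Notes in Math. 386, Springer, 1974.

\bibitem{T81}
J.~Tits.
\newblock A local approach to buildings.
\newblock In {\em The Geometric Vein}, pages 519--547. Springer, 1981.

\bibitem{VW}
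R.~Vaughan and T.~Wooley.
\newblock Further improvements in Waring's problem.
\newblock {\em Acta Math.}, 174:147--240, 1995.

\bibitem{Y96}
S.~Yoshiara.
\newblock The flag-transitive $C_3$-geometries of finite order.
\newblock {\em J. Algebraic Combin.}, 5:251--284, 1996.

\end{thebibliography}
\end{document}
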